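\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\LCJ}{LCJ}
\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\LVar}{LV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cov}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}

\title[Catching jumps on homogeneous spaces]{Catching jumps on homogeneous spaces:\\ a nonlinear Dvoretzky--Rogers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

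\begin{document}
\allowdisplaybreaks

\begin{abstract}
The constant $\LCJ(\X)$ of Stolyarov and Tyulenev measures how much of the variation of an $\X$-valued mapping can be detected by a real-valued Lipschitz function. We determine when it is positive for proper homogeneous length spaces: this happens exactly when $\X$ admits a bi-Lipschitz embedding into some $\R^N$. The dimension and the distortion depend on $\LCJ(\X)$ only, and the Assouad dimension of $\X$ is at most $\LCJ(\X)^{-2}$. A large scale version holds for vertex-transitive graphs, uniformly in the degree. For a finitely generated group, the constant is positive if and only if the group is virtually abelian. More generally, we prove the conjecture of Cornulier, Tessera, and Valette for all embeddings into $L_2$ whose increments have lighter than Gaussian tails.
\end{abstract}
\maketitle

\section{Introduction}
Ambrosio's theory \cite{Ambrosio} describes a mapping of bounded variation with values in a metric space $\X=(\X,\rho)$ through its compositions with Lipschitz functions. For $\gamma\colon[0,1]\to\X$, let $\Var_\gamma$ be its total variation, and let $\LVar_\gamma$ be the supremum of $\Var_{f\circ\gamma}$ over all $1$-Lipschitz $f\colon\X\to\R$. Oleinik and Tyulenev \cite{OT} proved that the two quantities agree for continuous $\gamma$. Stolyarov and Tyulenev \cite{ST} discovered that jumps may be almost invisible to each Lipschitz function, and measured this effect by
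\begin{equation}
\LCJ(\X)=\inf\Big\{\frac{\LVar_\gamma}{\Var_\gamma}\,\Big|\;0<\Var_\gamma<\infty\Big\}.
\end{equation}
The constant is positive for $\R^d$ and for ultrametric spaces. It vanishes for infinite dimensional Banach spaces, for the infinite binary tree, and for a Laakso space. So positivity neither implies nor follows from the doubling property, and one is left to wonder what geometry it expresses.

For normed spaces the answer is classical. Lemma 3.2 in \cite{ST} identifies $1/\LCJ(\X)$ with the Lipschitz $1$-summing norm of the identity of $\X$ in the sense of Farmer and Johnson \cite{FJ}; for finite spaces, the same quantity appears in \cite{MR}. On linear operators this is the usual $1$-summing norm \cite{FJ}. Therefore, the Dvoretzky--Rogers theorem says that $\LCJ(E)>0$ only for finite dimensional $E$, and its quantitative form $\pi_1(\id_E)\geq\pi_2(\id_E)=\sqrt{\dim E}$ (see \cite{DJT}) gives $\LCJ(E)\leq(\dim E)^{-1/2}$.

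We show that the linear structure is not needed here. It is enough that distances are measured along paths and that all points look alike. We work under the following homogeneity assumption.
\begin{itemize}
\item[(H)] Either $\X$ is proper and its isometry group acts transitively, or $\X$ is separable and some amenable group of isometries acts transitively.
\end{itemize}
It covers homogeneous Riemannian and sub-Finsler manifolds, locally finite vertex-transitive graphs, and separable Banach spaces. Here is our \emph{first main result}.

\begin{Th}\label{ThMain}
For a length space $\X$ satisfying \textup{(H)}, the following are equivalent:
\begin{itemize}
\item[(a)] $\LCJ(\X)>0$;
\item[(b)] $\X$ is doubling and admits a bi-Lipschitz embedding into a Hilbert space;
\item[(c)] $\X$ admits a bi-Lipschitz embedding into $\R^N$ for some $N$.
\end{itemize}
The constants in each statement are controlled by the constants in any other one. In particular, if $\LCJ(\X)\geq\lambda$, then $N$ and the distortion in \textup{(c)} depend on $\lambda$ only.
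\end{Th}

It is asked in \cite{ST} whether Lipschitz functions catch jumps on doubling subsets of Hilbert space. The theorem gives a positive answer within our class. The implication (b)$\Rightarrow$(c) is the homogeneous case of the problem of Lang and Plaut \cite{LP}; for general metric spaces it is false \cite{OpenAI}. The main difficulty is to get any finite dimensionality from (a). The \emph{second main result} does this in the same form as for normed spaces.

\begin{Th}\label{ThDim}
Let $\X$ be a length space satisfying \textup{(H)}, let $\LCJ(\X)\geq\lambda>0$, and let $\alpha>\lambda^{-2}$. For $0<r\leq R$, each ball of radius $R$ is covered by at most $C(\lambda,\alpha)(R/r)^\alpha$ balls of radius $r$. Thus, with $\dim_A$ the Assouad dimension,
\begin{equation}\label{DR}
\LCJ(\X)\leq(\dim_A\X)^{-\frac12}.
\end{equation}
\end{Th}

The order in \eqref{DR} is sharp, since $\LCJ(\R^d)\gtrsim d^{-1/2}$. Neither assumption on $\X$ can be dropped. An infinite equilateral space is homogeneous and ultrametric, but not doubling. Segments of lengths $1,\frac12,\frac13,\ldots$ glued at a common endpoint form a compact length space that is not doubling either. It has $\LCJ\geq\frac12$, as one sees by taking the distance to the common point with an independent random sign on each segment.

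The \emph{third main result} concerns graphs, finite or infinite, with the path metric. Its constants do not depend on the degree.

\begin{Th}\label{ThGraph}
For each $\lambda>0$ there exist $N$ and $D$ such that every connected locally finite vertex-transitive graph $\X$ with $\LCJ(\X)\geq\lambda$ admits a map $F\colon\X\to\R^N$ with
\begin{equation}\label{GraphEmb}
D^{-1}\rho(x,y)-1\leq|F(x)-F(y)|\leq\rho(x,y),\qquad x,y\in\X.
\end{equation}
Conversely, \eqref{GraphEmb} implies $\LCJ(\X)\geq(8ND)^{-1}$.
\end{Th}

For groups we can weaken the Lipschitz condition. Positivity of $\LCJ$ means there is a random $1$-Lipschitz function with $\E|f(x)-f(y)|\gtrsim\rho(x,y)$, see Proposition \ref{PropRandom} below. We replace the almost sure bound on the increments by a bound on their moments.

\begin{Th}\label{ThGroup}
Let $G$ be a finitely generated group with a word metric $\rho$. Suppose a random function $f\colon G\to\R$ satisfies
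\begin{equation}\label{Moments}
\rho(x,y)\leq\|f(x)-f(y)\|_{L_2},\qquad\|f(x)-f(y)\|_{L_p}\leq\kappa(p)\rho(x,y)
\end{equation}
for all $x,y\in G$ and $p\geq2$, where $\liminf_{p\to\infty}\kappa(p)/\sqrt p=0$. Then $G$ is virtually abelian. In particular, $\LCJ(G)>0$ if and only if $G$ is virtually abelian.
\end{Th}

Cornulier, Tessera, and Valette \cite{CTV} conjectured that a finitely generated group with a bi-Lipschitz embedding into a Hilbert space is virtually abelian. A Hilbert space may be realized as a space of Gaussian variables, so their conjecture is precisely Theorem \ref{ThGroup} with $\kappa(p)=O(\sqrt p)$. We do not reach this endpoint. The conjecture is known for non-amenable groups \cite{Bourgain,BS}, for groups with Shalom's property $H_{FD}$ \cite{CTV}, and for solvable groups \cite{CT}. Theorem \ref{ThGroup} restricts the embedding instead of the group and applies, for instance, to all groups of intermediate growth.

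Let us describe the idea. We choose a random Lipschitz function $\omega$ with an invariant law and give a random walk a small drift in the direction in which $\omega$ grows. The growth of $\omega$ along the walk is the \emph{trace} of a certain operator. The displacement of the walk is controlled by the \emph{Hilbert--Schmidt norm} of the invariant part of the same operator. Since $\omega$ is Lipschitz, the first is bounded by the second, and this is possible in finite dimension only. The change of measure is the one used by Lebowitz and Rost \cite{LR} for the Einstein relation. Averaging in the tensor square of a representation to find its finite dimensional part comes from Ozawa \cite{Ozawa} and Erschler and Ozawa \cite{EO}. We use neither Gromov's theorem on polynomial growth nor the solution of Hilbert's fifth problem. One step relies on compactness, so $N$, $D$, and $C(\lambda,\alpha)$ are not explicit.

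Section \ref{S2} translates the problem into the language of cocycles and collects the martingale estimates. Section \ref{S3} introduces the drift and proves Theorem \ref{ThGroup}. Theorem \ref{ThDim} is proved in Section \ref{S4}, and the Euclidean embeddings are built in Section \ref{S5}.

\section{Preliminaries and notation}\label{S2}

\subsection{Metric spaces}
Balls are closed. A space is \emph{proper} if its balls are compact, and $K$-\emph{doubling} if each ball is covered by $K$ balls of half the radius. Groups of isometries carry the topology of pointwise convergence. A topological group is \emph{amenable} if each of its continuous affine actions on a nonempty compact convex subset of a locally convex space has a fixed point. We will use two known results.

\begin{Prop}[Theorem 2.1 in \cite{Stolyarov}; see also \cite{FJ}]\label{PropRandom}
Let $\X$ be separable, let $o\in\X$, and let $\Omega$ be the compact space of $1$-Lipschitz functions on $\X$ vanishing at $o$. If $\LCJ(\X)\geq\lambda$, then there is a Borel probability measure $\nu$ on $\Omega$ such that
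\begin{equation}\label{Pietsch}
\int_\Omega|\omega(x)-\omega(y)|\,d\nu(\omega)\geq\lambda\rho(x,y),\qquad x,y\in\X.
\end{equation}
\end{Prop}
Conversely, \eqref{Pietsch} gives $\LCJ(\X)\geq\lambda$ by averaging.

\begin{Prop}[Section 1 in \cite{CTV}, based on \cite{BS,Bourgain}]\label{PropAmenable}
A compactly generated locally compact group that embeds quasi-isometrically into a Hilbert space is amenable.
\end{Prop}

\subsection{Cocycles}
Hilbert spaces are real, $P_V$ is the orthogonal projection onto $V$, and $P_V^\perp=I-P_V$. Let $\pi$ be an orthogonal representation of a group $G$ on $H$. A \emph{cocycle} is a map $b\colon G\to H$ with $b(gg')=b(g)+\pi(g)b(g')$. An example is $\partial\xi(g)=\pi(g)\xi-\xi$, where $\xi\in H$. A measure preserving action of $G$ on a probability space $(\Omega,\nu)$ defines the \emph{Koopman representation} $\pi(g)\xi=\xi\circ g^{-1}$ on $L_2(\Omega,\nu)$.

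Let $S\ni\id$ be a symmetric generating set of $G$, possibly infinite. We write $|g|$ for the word length and $d(x,y)=|x^{-1}y|$. For $R,r\in\N$, let $\Cov(R,r)$ be the least number of left translates of $S^r$ that cover $S^R$. If $S^{2r}\subset\Sigma S^r$, then $S^{(q+1)r}\subset\Sigma^qS^r$ by induction. Hence,
\begin{equation}\label{Covering}
\Cov(R,r)\leq\Cov(R,r')\,\Cov(r',r),\qquad\Cov(qr,r)\leq\Cov(2r,r)^q.
\end{equation}

\begin{Def}
Let $L\geq1$. A triple $(G,S,b)$ is an $L$-system if
\begin{equation}\label{System}
\|b(g)\|\leq|g|\leq L(1+\|b(g)\|),\qquad g\in G.
\end{equation}
It is a Lipschitz $L$-system if, in addition, $\pi$ is a Koopman representation and $\|b(g)\|_{L_\infty}\leq|g|$.
\end{Def}
The word length with respect to $S^k$ is $\lceil|g|/k\rceil$. So the \emph{rescaled} triple $(G,S^k,b/k)$ is a system of the same kind with the same $L$.

\begin{Lm}\label{LmSystem}
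Let $\X$ be a length space or a connected graph satisfying \textup{(H)}. Let $G$ be the group in \textup{(H)}, let $o\in\X$, and put $S=\{g\in G\mid\rho(o,go)\leq1\}$. Then
\begin{equation}\label{Word}
\rho(o,go)\leq|g|\leq\rho(o,go)+1.
\end{equation}
If $\X$ embeds into a Hilbert space with distortion $L$, then there is an $L$-system $(G,S,b)$. If $\LCJ(\X)\geq1/L$, then there is a Lipschitz $L$-system $(G,S,b)$.
\end{Lm}
\begin{proof}
One can get from $o$ to $go$ in $\lfloor\rho(o,go)\rfloor+1$ steps of length at most $1$. This and transitivity give \eqref{Word}. Under either assumption $\X$ has a bi-Lipschitz embedding into a Hilbert space; in the second case, send $x$ to the function $\omega\mapsto\omega(x)$ in $L_2(\Omega,\nu)$. If $\X$ is proper, its isometry group is locally compact and $S$ is compact. So $G$ is always amenable, by (H) or by Proposition \ref{PropAmenable}.

Consider the kernels $\|\Phi(x)-\Phi(y)\|^2$, with $\Phi$ a map into a Hilbert space, that lie between $\rho^2/L^2$ and $\rho^2$. They form a convex set, compact for pointwise convergence, on which $G$ acts continuously. Take an invariant kernel. Then $G$ acts by affine isometries on the closed affine hull of $\Phi(\X)$, and $b(g)=\Phi(go)-\Phi(o)$ is the required cocycle.

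For the second claim, let $G$ act on $\Omega$ by
\begin{equation}\label{Action}
(g\omega)(x)=\omega(g^{-1}x)-\omega(g^{-1}o).
\end{equation}
This action is continuous and preserves the compact convex set of measures satisfying \eqref{Pietsch} with $\lambda=1/L$. Take an invariant $\nu$ in this set and put $b(g)(\omega)=\omega(go)$. This is a cocycle for the Koopman representation, $\|b(g)\|_{L_\infty}\leq\rho(o,go)$, and $\|b(g)\|_{L_2}\geq\rho(o,go)/L$.
\end{proof}

\subsection{Random walks and martingales}
A \emph{step distribution} is a finitely supported symmetric probability measure $\mu$ on $G$ with $\mu(\id)\geq\frac12$. Let $s_1,s_2,\ldots$ be independent with law $\mu$, and let $W_j=s_1\cdots s_j$, $W_0=\id$. We write $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and the inner product of $L_2(\mu;H)$. The \emph{mean} of $u\in L_2(\mu;H)$ is $\sum_s\mu(s)u(s)\in H$.

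We identify $H\otimes H$ with the space of Hilbert--Schmidt operators by $(\xi\otimes\xi')\zeta=\langle\xi',\zeta\rangle\xi$. \emph{The norm of an operator always means its Hilbert--Schmidt norm.} The group acts on this space by $\pi_2(g)B=\pi(g)B\pi(g)^{-1}$. The averages $T=\sum\mu(s)\pi(s)$ and $T_2=\sum\mu(s)\pi_2(s)$ are positive self-adjoint contractions. Let $\Pi$ be the projection onto the fixed space of $T_2$. We have
\begin{equation}\label{Dirichlet}
\|\partial\xi\|_\mu^2=2\langle(I-T)\xi,\xi\rangle,\qquad\sum_s\mu(s)\|\pi(s)B-B\pi(s)\|^2=2\langle(I-T_2)B,B\rangle.
\end{equation}
For $u,v\in L_2(\mu;H)$, put $\Gamma(u,v)=\sum\mu(s)u(s)\otimes v(s)$. Then
\begin{equation}\label{Gamma}
\|\Gamma(u,v)\|\leq\|u\|_\mu\|v\|_\mu,\qquad\langle B,\Gamma(u,v)\rangle=\langle u,Bv\rangle_\mu.
\end{equation}

For $\xi\in H$, consider the random average $\mathcal A_t\xi=\frac1t\sum_{0\leq j<t}\pi(W_j)\xi$. Since $\E\langle\pi(W_i)\xi,\pi(W_j)\xi\rangle=\langle T^{|i-j|}\xi,\xi\rangle$, its variance is
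\begin{equation}\label{Variance}
v_t(\xi)^2:=\E\|\mathcal A_t\xi-\E\mathcal A_t\xi\|^2=\frac1{t^2}\sum_{0\leq i,j<t}\langle(T^{|i-j|}-T^{i+j})\xi,\xi\rangle.
\end{equation}
By the spectral theorem, the last expression tends to zero as $t\to\infty$ for any positive contraction $T$. We use the notation $\mathcal A_t$ and $v_t$ for $\pi_2$ as well.

Now fix a cocycle $b$ with mean $m$, and set
\begin{equation}
a_l=\langle T^lm,m\rangle\geq0,\qquad\xi_n=\sum_{0\leq l<n}T^lm,\qquad h_n=b+\partial\xi_n.
\end{equation}
The cocycle $h_n$ has mean $T^nm$, and $\|T^nm\|^2=a_{2n}$. For fixed $n$, the sums
\begin{equation}\label{Martingale}
M_t=\sum_{j=1}^t\pi(W_{j-1})\big(h_n(s_j)-T^nm\big)
\end{equation}
form a martingale. The next lemma is the martingale approximation of Kipnis and Varadhan \cite{KV} with explicit errors. Its last part uses the forward-backward decomposition, as in \cite{NP}.

\begin{Lm}\label{LmMartingale}
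\textup{(i)} We have $\sum_la_l\leq\frac12\|b\|_\mu^2$, $\|h_n\|_\mu\leq\|b\|_\mu$, $\|\xi_n\|^2\leq\frac n2\|b\|_\mu^2$, and $\|h_{n'}-h_n\|_\mu^2\leq2\sum_{l\geq2n}a_l$ for $n'>n$. In particular, $h_n$ converges in $L_2(\mu;H)$ to some $h$ of mean zero.

\textup{(ii)} We have $\E\|M_t\|^2\leq t\|b\|_\mu^2$ and
\begin{equation}\label{Eta}
\Big(\frac1t\E\|b(W_t)-M_t\|^2\Big)^{\frac12}\leq\eta(n,t):=\|b\|_\mu\sqrt{\frac{2n}t}+\Big(2\sum_{l=2n}^{2n+t-1}a_l\Big)^{\frac12}.
\end{equation}

\textup{(iii)} We have $\E\|b(W_t)\|^4\leq Ct^2\max_{\mu(s)>0}\|b(s)\|^4$ with an absolute constant $C$.
\end{Lm}
\begin{proof}
The identity $b(s^{-1})=-\pi(s)^{-1}b(s)$ and the symmetry of $\mu$ give $\langle b,\partial\xi\rangle_\mu=-2\langle m,\xi\rangle$. Also, $\|\partial\xi_n\|_\mu^2=2\langle m-T^nm,\xi_n\rangle\leq2\sum_{l<n}a_l$. Hence,
\[
0\leq\|h_n\|_\mu^2\leq\|b\|_\mu^2-2\sum_{l<n}a_l.
\]
The rest of (i) follows from $\|\xi_n\|^2=\sum_{j,l<n}a_{j+l}$ and $\|h_{n'}-h_n\|_\mu^2=2\langle T^nm-T^{n'}m,\xi_{n'}-\xi_n\rangle$.

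The first bound in (ii) follows from the orthogonality of martingale differences. For the second, write
\[
b(W_t)-M_t=-\partial\xi_n(W_t)+\sum_{j<t}\pi(W_j)T^nm.
\]
The second moment of the last sum equals $\sum_{i,j<t}a_{2n+|i-j|}$, which gives \eqref{Eta}.

For (iii), put $Y=\sum_{j=1}^t\pi(W_{j-1})(b(s_j)-m)$ and $Y'=\sum_{j=1}^t\pi(W_j)(b(s_j^{-1})-m)$. Then $2b(W_t)=Y-Y'+m-\pi(W_t)m$. Reversing the walk, we see that $\pi(W_t)^{-1}Y'$ has the same law as $Y$. It remains to apply the standard fourth moment bound for martingales with bounded differences to $Y$.
\end{proof}

\section{What does a small drift reveal?}\label{S3}
In this section $\pi$ is a Koopman representation on $H=L_2(\Omega,\nu)$, and $b$ is an arbitrary cocycle. We view elements of $H\otimes H$ as kernels on $\Omega\times\Omega$. The next lemma estimates the value of the function $b(W_t)$ at a random point and the norm of this function, for a walk that knows the point.

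\begin{Lm}\label{LmDrift}
Let $u\in L_2(\mu;H)$ have mean zero and satisfy $\|u(s)\|_{L_\infty}\leq1$ for all $s$. Let $n,t\in\N$ and $0<\beta\leq\sqrt t$. Put
\[
\Gamma=\Gamma(u,h_n),\qquad\sigma=\sum_s\mu(s)u(s)h_n(s)\in H,\qquad\err=e^{\beta^2/2}\big(\eta(n,t)+\beta v_t(\sigma)+\beta v_t(\Gamma)\big).
\]
There is a law $\Q$ for $(\omega,s_1,\ldots,s_t)$ whose density $Z$ with respect to $\nu\otimes\mu^{\otimes t}$ satisfies $\|Z\|_{L_2}\leq e^{\beta^2/2}$, and such that
\begin{align}
t^{-\frac12}\,\E_\Q\big[b(W_t)(\omega)\big]&\geq\beta\langle u,h_n\rangle_\mu-\err,\label{Value}\\
t^{-\frac12}\,\E_\Q\|b(W_t)\|&\leq\beta\Big\|\frac1t\sum_{j<t}T_2^j\Gamma\Big\|+\sqrt2\|b\|_\mu+\err.\label{Norm}
\end{align}
\end{Lm}
\begin{proof}
Set
\[
Z=\prod_{j=1}^t\Big(1+\frac\beta{\sqrt t}\big(\pi(W_{j-1})u(s_j)\big)(\omega)\Big).
\]
Each factor lies in $[0,2]$. Given $\omega,s_1,\ldots,s_{j-1}$, the $j$-th factor has expectation $1$ and second moment at most $1+\beta^2/t$. Thus, $Z$ is a probability density with the stated norm, and $\omega$ has law $\nu$ under $\Q$. We will repeatedly use the resulting bound
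\begin{equation}\label{Transfer}
\E_\Q|Y|\leq e^{\beta^2/2}\|Y\|_{L_2(\nu\otimes\mu^{\otimes t})}.
\end{equation}

Under $\Q$, the conditional probability of $s_j=s$ given $\omega,s_1,\ldots,s_{j-1}$ is $\mu(s)$ times the $j$-th factor. Both $u$ and $h_n-T^nm$ have mean zero. Therefore, the conditional expectation of $M_j-M_{j-1}$ equals
\begin{equation}\label{Drift}
\frac\beta{\sqrt t}\sum_s\mu(s)\big(\pi(W_{j-1})u(s)\big)(\omega)\;\pi(W_{j-1})h_n(s)=\frac\beta{\sqrt t}\big(\pi_2(W_{j-1})\Gamma\big)(\omega,\cdot).
\end{equation}
In the same way, the conditional expectation of the number $(M_j-M_{j-1})(\omega)$ is $\beta t^{-1/2}(\pi(W_{j-1})\sigma)(\omega)$.

Summing the latter, we get $t^{-1/2}\E_\Q[M_t(\omega)]=\beta\,\E_\Q[(\mathcal A_t\sigma)(\omega)]$. By \eqref{Transfer}, replacing $\mathcal A_t\sigma$ with the non-random function $\frac1t\sum_{j<t}T^j\sigma$ changes the expectation by at most $e^{\beta^2/2}v_t(\sigma)$. The integral of this function against $\nu$ is $\int\sigma\,d\nu=\langle u,h_n\rangle_\mu$. Finally, replacing $M_t$ with $b(W_t)$ costs at most $e^{\beta^2/2}\eta(n,t)$ by \eqref{Eta} and \eqref{Transfer}. This proves \eqref{Value}.

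By \eqref{Drift}, $M_t=M_t'+\beta\sqrt t\,(\mathcal A_t\Gamma)(\omega,\cdot)$, where $M'_t$ is the final value of a $\Q$-martingale. The conditional laws of the steps are at most $2\mu$, so $\E_\Q\|M'_t\|^2\leq2t\|b\|_\mu^2$. Put $\bar\Gamma=\frac1t\sum_{j<t}T_2^j\Gamma$. Then
\[
\E_\Q\|(\mathcal A_t\Gamma)(\omega,\cdot)\|\leq\int_\Omega\|\bar\Gamma(\omega,\cdot)\|\,d\nu(\omega)+e^{\beta^2/2}v_t(\Gamma)\leq\|\bar\Gamma\|+e^{\beta^2/2}v_t(\Gamma).
\]
Replacing $M_t$ with $b(W_t)$ once more, we obtain \eqref{Norm}.
\end{proof}

Fix $\beta$, let $t\to\infty$, and then let $n\to\infty$. By \eqref{Variance}, Lemma \ref{LmMartingale}, and the mean ergodic theorem,
\begin{equation}\label{Limits}
\err\to0,\qquad\langle u,h_n\rangle_\mu\to\langle u,h\rangle_\mu,\qquad\frac1t\sum_{j<t}T_2^j\Gamma(u,h_n)\to\Pi\Gamma(u,h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThGroup}]
The group is amenable by Proposition \ref{PropAmenable}. Let $\Omega$ be the space of all real functions on $G$ vanishing at $o=\id$, with the action \eqref{Action}. The laws on $\Omega$ satisfying \eqref{Moments} form an invariant convex set. It is weakly compact, since the moment bounds give tightness and uniform integrability of the squared increments. Choose an invariant law $\nu$ in it. The cocycle $b(g)(\omega)=\omega(g)$ satisfies
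\[
|g|\leq\|b(g)\|,\qquad\|b(g)\|_{L_p}\leq\kappa(p)\|b(g)\|.
\]
Let $\mu$ be a step distribution whose support is the finite generating set $S$.

Let $H_c\subset H$ consist of the vectors with precompact orbits. By the Peter--Weyl theorem, it is the closed span of the finite dimensional invariant subspaces. It is also a closed sublattice containing the constants. So $P_{H_c}$ is a conditional expectation, and bounded functions are dense in $H_c^\perp$. We claim that $h(s)\in H_c$ for all $s\in S$.

Let $u$ be as in Lemma \ref{LmDrift}, with values in $H_c^\perp$. An operator fixed by $T_2$ is compact and commutes with $\pi$, so its range lies in $H_c$. Hence, $\Pi\Gamma(u,h)=0$ by \eqref{Gamma}. By Chebyshev's inequality, the part of $b(g)$ on the set where $|b(g)|>e\kappa(p)\|b(g)\|$ has $L_2$-norm at most $e^{1-p/2}\kappa(p)\|b(g)\|$. Take $\beta=\sqrt p$. Then \eqref{Transfer} yields
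\[
\E_\Q\big[b(W_t)(\omega)\big]\leq e\kappa(p)\Big(\E_\Q\|b(W_t)\|+\big(\E\|b(W_t)\|^2\big)^{\frac12}\Big).
\]
We divide by $\sqrt t$, apply Lemmas \ref{LmDrift} and \ref{LmMartingale}(ii), and pass to the limit \eqref{Limits}:
\[
\sqrt p\,\langle u,h\rangle_\mu\leq e(\sqrt2+1)\kappa(p)\|b\|_\mu.
\]
The assumption on $\kappa$, applied to $\pm u$, gives $\langle u,h\rangle_\mu=0$. Since $h$ has mean zero, subtracting the mean from $u$ does not change this inner product. By scaling and density, it vanishes for all $u$ with values in $H_c^\perp$, and the claim follows.

Consequently, there are $n$ and a finite dimensional invariant subspace $V$ with $\|P_V^\perp h_n(s)\|\leq\frac12$ for $s\in S$. As $P_V^\perp h_n$ is a cocycle, $\|P_V^\perp b(g)\|\leq\frac12|g|+2\|\xi_n\|$, and so $\|P_Vb(g)\|\geq\frac12|g|-2\|\xi_n\|$. Thus, the isometric action $\xi\mapsto\pi(g)\xi+P_Vb(g)$ on $V$ is proper. Its kernel is finite, and its image is discrete and hence virtually abelian by Bieberbach's theorem. A finitely generated group with these two properties is virtually abelian.

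If $\LCJ(G)>0$, Proposition \ref{PropRandom} gives \eqref{Moments} with constant $\kappa$. Conversely, a virtually abelian group is bi-Lipschitz equivalent to the product of some $\mathbb Z^k$ and a finite set, so its constant is positive.
\end{proof}

\section{Ultraproduct method for bounding the dimension}\label{S4}
When $S$ is large or infinite, a single random walk does not see all directions. We will use all walks at once. For an $L$-system, define the \emph{width}
\[
w(R)=\frac1R\,\inf_{\dim V\leq L^2}\ \sup_{g\in S^R}\dist(b(g),V),\qquad R\in\N,
\]
where $V$ runs over linear subspaces of $H$. Fix a non-principal ultrafilter $\U$ on $\N$.

\begin{Prop}\label{PropFlat}
For any sequence $(G_i,S_i,b_i)$ of Lipschitz $L$-systems, the widths satisfy
\[
\lim_{R\to\infty}\lim_{\U}w_i(R)=0.
\]
\end{Prop}
\begin{proof}
Given probability spaces $Y_i$, consider the Hilbert space ultraproduct of the spaces $L_2(Y_i)$. Let $\mathbf L(Y_i)$ be the closure in it of the set of sequences that are uniformly bounded in $L_\infty$. In this proof, $\mu=(\mu_i)$ denotes an arbitrary sequence of step distributions supported in $S_i$. Put
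\[
\mathbf H=\mathbf L(\Omega_i),\qquad\mathbf E=\mathbf L(\Omega_i\times\Omega_i),\qquad\mathbf K_\mu=\mathbf L(S_i\times\Omega_i,\ \mu_i\otimes\nu_i).
\]
These spaces replace $H$, $H\otimes H$, and $L_2(\mu;H)$. The operations $T$, $T_2$, $\partial$, $\Gamma$, taking the mean, and applying a kernel are bounded in $L_2$ uniformly in $i$. They also preserve uniform boundedness in $L_\infty$. So they act coordinatewise on the new spaces, and \eqref{Gamma} remains valid. Let $\Pi$ now denote the projection onto the fixed space of $T_2$ in $\mathbf E$.

Since the systems are Lipschitz, $b=(b_i)$ belongs to $\mathbf K_\mu$ and $\|b\|_\mu\leq1$. The proof of Lemma \ref{LmMartingale}(i) applies in these spaces, with $a_l$ equal to the ultralimit of the corresponding numbers. Hence, $h_n$ converges to some $h\in\mathbf K_\mu$ of mean zero, and $b-h\in\overline{\partial\mathbf H}$.

{\bf Step 1: one operator for each walk.} We claim that the set
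\[
\mathcal B_\mu=\big\{B\in\mathbf E\,\big|\;\|B\|\leq L,\ \ T_2B=B,\ \ b-Bb\in\overline{\partial\mathbf H}\text{ in }\mathbf K_\mu\big\}
\]
is not empty. Let $u=(u_i)$, where each $u_i$ has mean zero and $|u_i|\leq1$. In every Lipschitz $L$-system, $b(g)(\omega)\leq L(1+\|b(g)\|)$ almost surely. So Lemma \ref{LmDrift} gives, for each $i$,
\[
\beta\langle u,h_n\rangle_\mu\leq L\Big(t^{-\frac12}+\beta\Big\|\frac1t\sum_{j<t}T_2^j\Gamma(u,h_n)\Big\|+\sqrt2\Big)+(1+L)\err.
\]
Take the limit along $\U$ with $\beta,n,t$ fixed. The formulas \eqref{Variance} and \eqref{Eta} contain finitely many inner products, so the limit of $\err$ is given by the same formulas in $\mathbf H$ and $\mathbf E$. Therefore, \eqref{Limits} still holds. We let $t\to\infty$, then $n\to\infty$, then divide by $\beta$ and let $\beta\to\infty$. The result is
\begin{equation}\label{Key}
\langle u,h\rangle_\mu\leq L\,\|\Pi\Gamma(u,h)\|.
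\end{equation}
Neither side changes when the mean is subtracted from $u$. By scaling and density, \eqref{Key} holds for all $u\in\mathbf K_\mu$.

Thus, $\Pi\Gamma(u,h)\mapsto\langle u,h\rangle_\mu$ is a well-defined linear functional of norm at most $L$. Represent it by $B\in\Pi\mathbf E$ with $\|B\|\leq L$. Then $\langle u,h\rangle_\mu=\langle B,\Gamma(u,h)\rangle=\langle u,Bh\rangle_\mu$ for all $u\in\mathbf K_\mu$, that is, $Bh=h$. By \eqref{Dirichlet}, the equation $T_2B=B$ is equivalent to
\begin{equation}\label{Commute}
\lim_\U\sum_s\mu_i(s)\|\pi_i(s)B_i-B_i\pi_i(s)\|^2=0.
\end{equation}
Hence, $B\partial\xi=\partial(B\xi)$ for $\xi\in\mathbf H$, and $b-Bb=(b-h)-B(b-h)\in\overline{\partial\mathbf H}$.

{\bf Step 2: one operator for all walks.} The sets $\mathcal B_\mu$ are closed, convex, and bounded, so they are weakly compact. Suppose $\mu_i'\leq c\mu_i$ with $c$ independent of $i$. Then restriction is a bounded map $\mathbf K_\mu\to\mathbf K_{\mu'}$, and \eqref{Commute} passes from $\mu$ to $\mu'$. Thus, $\mathcal B_\mu\subset\mathcal B_{\mu'}$. Taking for $\mu$ the average of finitely many sequences, we get the finite intersection property. So some $B=(B_i)$ belongs to all the sets $\mathcal B_\mu$, and we may assume $\|B_i\|\leq L$. Applying \eqref{Commute} to distributions supported on the identity, one element of $S_i$, and its inverse, we obtain
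\[
\lim_\U\delta_i=0,\qquad\delta_i:=\sup_{s\in S_i}\|\pi_i(s)B_i-B_i\pi_i(s)\|.
\]

{\bf Step 3: the remainder is sublinear.} Put $c_i=b_i-B_ib_i$ and $\varphi_i(R)=R^{-1}\sup_{g\in S_i^R}\|c_i(g)\|$. We claim that $\lim_{R\to\infty}\lim_\U\varphi_i(R)=0$. Suppose instead that $\lim_\U\varphi_i(R)>\eps>0$ for infinitely many $R$. Let $R_i$ be the largest integer $R\leq\min(i,\delta_i^{-1/2})$ with $\varphi_i(R)>\eps$. It exists for $\U$-almost all $i$, and $R_i\to\infty$, $R_i\delta_i\to0$ along $\U$.

Choose $g_i=s_{i,1}\cdots s_{i,R_i}$ with $s_{i,j}\in S_i$ and $\|c_i(g_i)\|>\eps R_i$. Let $\mu_i$ be the sum of the mass $\frac12$ at the identity and the masses $1/(4R_i)$ at each $s_{i,j}$ and each $s_{i,j}^{-1}$. Since $B\in\mathcal B_\mu$, there is $\zeta=(\zeta_i)\in\mathbf H$ with $\lim_\U\|c_i-\partial\zeta_i\|_{\mu_i}<\eps/4$. Expand $b_i(g_i)$ and $\partial\zeta_i(g_i)$ by the cocycle identity. Commuting $B_i$ with each $\pi_i(s_{i,1}\cdots s_{i,j-1})$ costs at most $R_i\delta_i$. Therefore,
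\[
\eps<\frac{\|c_i(g_i)\|}{R_i}\leq R_i\delta_i+\frac{2\|\zeta_i\|}{R_i}+\frac1{R_i}\sum_{j=1}^{R_i}\|(c_i-\partial\zeta_i)(s_{i,j})\|.
\]
The last term is at most $2\|c_i-\partial\zeta_i\|_{\mu_i}$ by the Cauchy--Schwarz inequality. Passing to the limit gives $\eps\leq\eps/2$, a contradiction.

It remains to replace $B_i$ by a subspace. Choose $\theta\in(0,1)$ with $L^2(1-\theta)^{-2}<\lfloor L^2\rfloor+1$. Let $V_i$ be the spectral subspace of $(I-B_i)^*(I-B_i)$ corresponding to $[0,\theta^2]$. On $V_i$ we have $\|B_i\xi\|\geq(1-\theta)\|\xi\|$. Hence, $(1-\theta)^2\dim V_i\leq L^2$, and so $\dim V_i\leq L^2$. Moreover, $\theta\dist(\xi,V_i)\leq\|\xi-B_i\xi\|$ for all $\xi$. Thus, $w_i(R)\leq\varphi_i(R)/\theta$.
\end{proof}

\begin{Prop}\label{PropCover}
There are integers $r_*$ and $K$, depending on $L$ only, such that every Lipschitz $L$-system satisfies $\Cov(2r,r)\leq K$ for $r\geq r_*$. Moreover, for $\alpha>L^2$ and $R\geq r\geq r_*$,
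\begin{equation}\label{Assouad}
\Cov(R,r)\leq C(L,\alpha)(R/r)^\alpha.
\end{equation}
\end{Prop}
\begin{proof}
We first note that, for $q,r\in\N$,
\begin{equation}\label{WidthCover}
r\geq2L,\quad w(qr)<\frac1{8Lq}\quad\Longrightarrow\quad\Cov(qr,r)\leq(9Lq)^{L^2}.
\end{equation}
Indeed, $b(S^{qr})$ lies within $r/(8L)$ of a subspace $V$ with $\dim V\leq L^2$. Take a maximal subset of $S^{qr}$ whose images under $P_Vb$ are $r/(4L)$-separated. By comparing volumes, it has at most $(1+8Lq)^{L^2}$ elements. For each $g\in S^{qr}$, it contains $g'$ with $\|b(g)-b(g')\|\leq r/(2L)$, and then $d(g,g')\leq r$ by \eqref{System}.

Put $K_0=(18L)^{L^2}$. There is $r_*$ such that every Lipschitz $L$-system has $\Cov(2r,r)\leq K_0$ for some $r\leq r_*$. Otherwise we could find a sequence whose $i$-th system violates this bound for all $r\leq i$, contrary to Proposition \ref{PropFlat} and \eqref{WidthCover}. Given $r\geq r_*$, apply this to the system rescaled by $\lfloor r/r_*\rfloor$. We get $r'\in[r/(2r_*),r]$ with $\Cov(2r',r')\leq K_0$. By \eqref{Covering},
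\[
\Cov(2r,r)\leq\Cov(4r_*r',r')\leq K:=\lceil K_0^{4r_*}\rceil.
\]

Now fix $\alpha'\in(L^2,\alpha)$ and $q\geq2$ with $(9Lq)^{L^2}\leq q^{\alpha'}$. We claim there is $R_*$ such that every Lipschitz $L$-system with $\Cov(2,1)\leq K$ has $\Cov(R,1)\leq R^\alpha$ for some $R\in[2,R_*]$. If not, take a sequence whose $i$-th system violates this for all $R\in[2,i]$. Proposition \ref{PropFlat} gives $\bar r\geq2L$ with $\lim_\U w_i(qr)<1/(8Lq)$ for all $r\geq\bar r$. By \eqref{Covering} and \eqref{WidthCover}, for each $k$ and $\U$-almost all $i$,
\[
\Cov_i(q^k\bar r,1)\leq q^{k\alpha'}K^{\bar r}.
\]
For large $k$ this is less than $(q^k\bar r)^\alpha$, a contradiction.

Apply the claim repeatedly to rescaled systems, starting from $r_0=r\geq r_*$. We get scales $r_j$ with $2\leq r_{j+1}/r_j\leq R_*$ and $\Cov(r_{j+1},r_j)\leq(r_{j+1}/r_j)^\alpha$. Stopping at the first $r_j\geq R$ yields $\Cov(R,r)\leq(R_*R/r)^\alpha$.
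\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDim}]
Put $L=1/\lambda$. Multiplying the metric by a constant, we may assume $r=r_*$. Take the Lipschitz $L$-system from Lemma \ref{LmSystem}. By \eqref{Word}, the ball $B_R(o)$ lies in $S^{\lfloor R\rfloor+1}o$, and $gS^{r}o\subset B_r(go)$. It remains to apply \eqref{Assouad}.
\end{proof}

\section{Proof of Theorems \ref{ThMain} and \ref{ThGraph}}\label{S5}
Both theorems rest on the following statement, in which the system need not be Lipschitz.

\begin{Prop}\label{PropEmbed}
Let $(G,S,b)$ be an $L$-system with $\Cov(2r,r)\leq K$ for all $r\in\N$. There are $N$ and $C\geq1$, depending on $K$ and $L$ only, and a $C$-Lipschitz map $F\colon(G,d)\to\R^N$ such that
\[
|F(x)-F(y)|\geq\frac{d(x,y)}{2L}\qquad\text{whenever}\quad d(x,y)\geq8L.
\]
\end{Prop}

In this section the constants hidden in $\lesssim$ and $O(\cdot)$ depend on $K$ and $L$ only. Call a segment $[r,R]\subset[8L,\infty)$ \emph{$k$-flat} if there is a subspace $V$ with $\dim V\leq k$ such that
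\begin{equation}\label{Flat}
\dist(b(x)-b(y),V)\leq\frac{d(x,y)}{4L}\qquad\text{whenever}\quad|x|,|y|\leq2R,\quad d(x,y)\geq r.
\end{equation}
Every such segment is $k$-flat with $k$ depending on $K$, $L$, and $R/r$. Indeed, cover the ball of radius $2R$ by balls of radius $\lfloor r/(8L)\rfloor$, and span $V$ by the values of $b$ at their centers. The point of the next lemma is that its bounds do not depend on the range of scales.

\begin{Lm}\label{LmWindows}
Under the assumptions of Proposition \ref{PropEmbed}, there is $k=k(K,L)$ such that every segment $[8L,R_0]$, $R_0\in\N$, is covered by at most $k$ segments that are $k$-flat.
\end{Lm}
\begin{proof}
Choose a symmetric set $\Sigma\subset S^3$ containing the identity, with at most $2K+1$ elements and $S^2\subset\Sigma S$. Then $S^{j+1}\subset\Sigma^jS$ for all $j\geq0$. Let $\mu$ be a step distribution with support $\Sigma$ and $\mu(s)\gtrsim1$ on $\Sigma$. We use the notation of Section \ref{S2}; note that $\|b(s)\|\leq3$ on $\Sigma$.

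{\bf Choice of parameters.} Let $\eps\in(0,1/(8L))$ be a small number, to be fixed at the end. There is $k_0=k_0(K,L,\eps)\in\N$ such that for each $t\geq\eps^{-2}$ some subspace $U$ satisfies
\begin{equation}\label{NearU}
\dim U\leq k_0,\qquad\E\|P_U^\perp b(W_t)\|^2\lesssim\eps^2t.
\end{equation}
Indeed, the event $\|b(W_t)\|>\sqrt t/\eps$ contributes $O(\eps^2t)$ by Lemma \ref{LmMartingale}(iii). Outside this event, $W_t$ lies in the ball of radius $2L\sqrt t/\eps$. Cover it by $k_0$ balls of radius $\lfloor\eps\sqrt t\rfloor$ and span $U$ by the values of $b$ at the centers. Put $\theta=\eps^2/k_0$, and choose $\delta\leq\eps^2\theta$ with $1/\delta\in\N$.

{\bf Splitting the scales.} The sequence $\tau(j)=\sum_{l\geq2j}a_l$ is non-increasing and bounded by $9/2$. Split $\{1,\ldots,R_0^2\}$ into $O(\delta^{-2})$ intervals on which it varies by at most $\delta^2$. For such an interval with left endpoint $n$, put $\Gamma=\Gamma(h_n,h_n)$. The operators $T_2^j\Gamma$ are positive and have the same trace $\|h_n\|_\mu^2\leq9$. By the spectral theorem,
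\[
\|T_2^j\Gamma-T_2^{j'}\Gamma\|^2\leq\|T_2^j\Gamma\|^2-\|T_2^{j'}\Gamma\|^2,\qquad j\leq j'.
\]
So we may split the interval further into $O(\delta^{-2})$ intervals $[t_1,t_2]$ on which $T_2^j\Gamma$ stays within $\delta$ of $A:=T_2^{t_2}\Gamma$.

The $O(\delta^{-4})$ segments $[\sqrt{t_1},\sqrt{t_2+1}]$ cover $[1,R_0]$. Each consists of the possibly empty segment
\[
[r,R],\qquad r=\sqrt{t_1}/\delta,\quad R=\delta\sqrt{t_2}/6,
\]
and at most two segments whose endpoints have ratio $O(\delta^{-2})$. It therefore suffices to show that $[r,R]$ is $(9/\theta)$-flat when it is not empty. In that case $n\leq t_1\leq\delta^4t_2$.

{\bf The operator $A$ is almost of finite rank.} Put $t=t_1/\delta^2$ and $\bar A=\frac1t\sum_{j<t}T_2^j\Gamma$. Then $\|A-\bar A\|\lesssim\delta$. Since $2n+t\leq2t_2$ and $\tau(n)-\tau(t_2)\leq\delta^2$, we have $\eta(n,t)\lesssim\delta$ and $a_{2n}\leq\delta^2$. Take $U$ from \eqref{NearU}. By the orthogonality of the differences in \eqref{Martingale} and by \eqref{Eta},
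\[
\tr(\bar AP_U^\perp)=\frac1t\sum_{j=1}^t\E\|P_U^\perp\pi(W_{j-1})h_n(s_j)\|^2\leq\frac1t\E\|P_U^\perp M_t\|^2+a_{2n}\lesssim\eps^2.
\]
As $\tr A=\tr\bar A$ and $\|P_U\|\leq\sqrt{k_0}$, it follows that
\begin{equation}\label{Tail}
\tr(AP_U^\perp)\lesssim\eps^2+\delta\sqrt{k_0}\lesssim\eps^2.
\end{equation}

{\bf The subspace.} Let $V$ be spanned by the eigenvectors of $A$ with eigenvalues greater than $\theta$, and let $J=A(A+\theta I)^{-1}$. Then $\dim V\leq9/\theta$, $\|J\|\leq9/\theta$, and $P_V^\perp\leq2(I-J)$. The operator $A(I-J)$ is bounded above both by $\theta I$ and by $A$. So \eqref{Tail} gives
\begin{equation}\label{TraceJ}
\tr\big(A(I-J)\big)\leq\theta k_0+\tr(AP_U^\perp)\lesssim\eps^2.
\end{equation}

By the spectral theorem, $\langle(I-T_2)A,A\rangle\lesssim1/t_2$. Hence, $\|\pi_2(s)A-A\|\lesssim t_2^{-1/2}$ for $s\in\Sigma$ by \eqref{Dirichlet}. The resolvent identity then gives $\|\pi_2(s)J-J\|\lesssim\theta^{-1}t_2^{-1/2}$. Let $g$ be a product of at most $6R=\delta\sqrt{t_2}$ elements of $\Sigma$. We obtain
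\[
\|\pi_2(g^{-1})J-J\|\lesssim\delta/\theta,\qquad\|T_2^{t_1}J-J\|^2\leq t_1\langle(I-T_2)J,J\rangle\lesssim(\delta/\theta)^2.
\]
Since $\|T_2^{t_1}\Gamma-A\|\leq\delta$ and $\delta/\theta\leq\eps^2$,
\[
\langle\pi_2(g)\Gamma,J\rangle=\langle\Gamma,T_2^{t_1}J\rangle+O(\eps^2)=\langle A,J\rangle+O(\eps^2).
\]
The operators $\pi_2(g)\Gamma$ and $A$ have equal traces. So, by \eqref{TraceJ},
\[
\sum_s\mu(s)\|P_V^\perp\pi(g)h_n(s)\|^2\leq2\tr\big((\pi_2(g)\Gamma)(I-J)\big)\lesssim\eps^2.
\]
Thus, for all such $g$ and all $s\in\Sigma$,
\begin{equation}\label{Edges}
\dist(\pi(g)h_n(s),V)\lesssim\eps.
\end{equation}

Finally, let $|x|,|y|\leq2R$ and $\ell=d(x,y)\geq r$. There are $g\in\Sigma^{|x|}$ and $g'\in\Sigma^\ell$ with $x\in gS$ and $y\in gg'S$. The vector $b(y)-b(x)$ differs from $h_n(gg')-h_n(g)$ by at most $2+2\|\xi_n\|\lesssim\sqrt{t_1}\leq\delta\ell$. Since $|x|+\ell\leq6R$, the latter vector is a sum of $\ell$ vectors covered by \eqref{Edges}. Hence, $\dist(b(y)-b(x),V)\lesssim\eps\ell$, which is \eqref{Flat} for sufficiently small $\eps=\eps(K,L)$.
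\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEmbed}]
Let $[r,R]$ be a $k$-flat segment with the subspace $V$. We glue local projections by the coloring argument of Assouad \cite{Assouad}. Take a maximal set $\mathcal Z\subset G$ with pairwise distances greater than $R$. By the doubling assumption, it can be colored with $O(1)$ colors so that distinct points of the same color are more than $10R$ apart. For $z\in\mathcal Z$, put
\[
\psi_z(x)=\min\Big(1,\Big(3-\frac{d(x,z)}R\Big)_+\Big)P_Vb(z^{-1}x).
\]
This map is $4$-Lipschitz and vanishes outside $B_{3R}(z)$. So the sum of the maps $\psi_z$ over one color is $8$-Lipschitz.

Let $r\leq d(x,y)\leq R$, and choose $z\in\mathcal Z$ within $R$ of $x$. Both points lie in $B_{2R}(z)$, and the other maps of the same color vanish there. By \eqref{System} and \eqref{Flat},
\[
\|\psi_z(x)-\psi_z(y)\|\geq\frac{d(x,y)}L-1-\frac{d(x,y)}{4L}\geq\frac{d(x,y)}{2L}.
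\]
Take the direct sum over all colors and all segments from Lemma \ref{LmWindows}. We get a map with the required properties for distances up to $R_0$, and with $N$ and $C$ independent of $R_0$. Normalize it to vanish at the identity, and take a pointwise limit along $\U$ as $R_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
(a)$\Rightarrow$(b). The space is doubling by Theorem \ref{ThDim}. By Proposition \ref{PropRandom}, it embeds into $L_2(\Omega,\nu)$ with distortion at most $1/\LCJ(\X)$.

(b)$\Rightarrow$(c). Let $\X$ be $K$-doubling, and let it embed into a Hilbert space with distortion $L$. Take the $L$-system from Lemma \ref{LmSystem}. The set $S^{2r}o$ is covered by $K^3$ balls $B_{r/4}(go)$. By \eqref{Word}, the preimage of such a ball in $G$ lies in $gS^{\lfloor r/4\rfloor+1}\subset gS^r$. So $\Cov(2r,r)\leq K^3$, and Proposition \ref{PropEmbed} gives a map $F$. For $x\in\X$, choose $g_x\in G$ with $g_xo=x$. Then
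\[
\frac{\rho(x,y)}{2L}\leq|F(g_x)-F(g_y)|\leq2C\rho(x,y)\qquad\text{whenever}\quad\rho(x,y)\geq8L.
\]
Apply this to the metrics $j\rho$, $j\in\N$, divide the maps by $j$, and normalize them to vanish at $o$. Their pointwise limit along $\U$ embeds $\X$ into $\R^N$ with distortion at most $4LC$.

(c)$\Rightarrow$(a). If the distortion is $D$, the coordinates of the embedding show that $\LCJ(\X)\geq(ND)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGraph}]
Put $L=1/\lambda$ and take the Lipschitz $L$-system from Lemma \ref{LmSystem}. By Proposition \ref{PropCover}, the rescaled system $(G,S^{r_*},b/r_*)$ satisfies the assumptions of Proposition \ref{PropEmbed} with $K=K(L)$. Choose $g_x$ as above. For $x\neq y$, the distance between $g_x$ and $g_y$ in the rescaled system is $\lceil\rho(x,y)/r_*\rceil$. Hence, the map $x\mapsto F(g_x)/C$ satisfies \eqref{GraphEmb} with $D=8LCr_*$.

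Conversely, let $F=(F_1,\ldots,F_N)$ satisfy \eqref{GraphEmb}. Choose an index $j$ uniformly and, independently of it, independent random signs $\eps_x$, $x\in\X$. The function $f(x)=\frac12F_j(x)+\frac14\eps_x$ is $1$-Lipschitz, and for $x\neq y$,
\[
\E|f(x)-f(y)|\geq\max\Big(\frac{|F(x)-F(y)|}{2N},\frac14\Big)\geq\frac{|F(x)-F(y)|+1}{8N}\geq\frac{\rho(x,y)}{8ND}.\qedhere
\]
\end{proof}

\end{document}
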